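\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\val}[1]{[\![#1]\!]}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cover}{Covering theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Topological Completeness for Higher-Order Logic\\
in Dimensions One and Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every classical higher-order theory is shown to have a
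deductively and definitionally complete sheaf model over a compact
Hausdorff space of dimension at most one. For a countable theory the
space lies in $\R^3$. The bound on the dimension is optimal. If only
deductive completeness is required, the question whether dimension zero
suffices among separable metrizable spaces is independent of ZFC: the
logic is complete for the Cantor space, the Baire space and the
rationals under the continuum hypothesis, and for none of them in the
Cohen model.
\end{abstract}

\section*{Introduction}

In topological semantics the types of a higher-order theory are
interpreted as sheaves on a space $X$. The type of formulas becomes the
two-element sheaf $1+1$, and power types become full exponentials.
Awodey and Butz \cite{AB} proved that every theory has such a model,
called a \emph{c-model}, in which all true sentences are provable and
all continuous maps between types are definable.

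Their space comes from the covering theorem of Butz and Moerdijk
\cite{BM}. Its points are Henkin models with partial enumerations, and
it is not even $T_1$. Spaces of the same kind are used in later work on
the subject; see \cite{Aw1} and the survey \cite{Aw2}. For weaker
logics, on the other hand, the ordinary spaces of topology are known to
suffice. Intuitionistic propositional logic is complete for the real
line and for the Cantor space \cite{MT}, and intuitionistic first-order
logic is complete for every zero-dimensional metrizable space without
isolated points \cite{Kr}. We know of no corresponding result for
higher-order logic with full exponentials. The difficulty is that
pulling a model back to a better space usually creates new subsets, and
so destroys the power types.

Our first theorem, proved in \S2, retains both conclusions of the
theorem of Awodey and Butz while controlling the space. Dimension means
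covering dimension.

\begin{thmA}
Every higher-order theory $\T$ has a c-model $M$, over a compact
Hausdorff space $X$ of dimension at most one, in which exactly the
theorems of $\T$ are true and all continuous maps between types over
$X$ are definable. If $\T$ is countable, $X$ can be taken to be a
compact subset of $\R^3$.
\end{thmA}

It follows that one compact subset of $\R^3$ determines the consequence
relation of all countable theories (corollary \ref{onespace}). The
theorem also holds for intuitionistic $\lambda$-logic (remark
\ref{lambda}).

The definability clause rules out dimension zero (remark \ref{sharp}).
But one may give up that clause and ask for the direct analogue of the
propositional and first-order theorems. Say that the logic is
\emph{complete for $X$} if every sentence true in all
c-interpretations over $X$ is provable. Is it complete for the Cantor
space, or for the real line? These questions are answered in \S\S3--4.

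\begin{thmB}
Assume the continuum hypothesis \textup{(CH)}, and let $X$ be a
nonempty, zero-dimensional, separable metrizable space without isolated
points. Every consistent countable theory has a c-model over $X$ in
which exactly its theorems are true.
\end{thmB}

\begin{thmC}
There is an unprovable sentence that is true in all c-interpretations
over locally connected spaces. After $\aleph_2$ Cohen reals are added
to a model of \textup{CH}, it is also true in all c-interpretations
over subspaces of $\R$.
\end{thmC}

Every zero-dimensional separable metrizable space embeds in $\R$. So,
if ZFC is consistent, completeness for each of the spaces in theorem B
is independent of it. One is thus the least dimension in which ZFC
proves completeness for some separable metrizable space. Completeness
for $\R^n$ itself fails outright.

Theorem A depends on a new covering theorem, proved in the appendix:
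every coherent topos has a connected, locally connected cover by a
compact Hausdorff space of dimension at most one. (The cover of
\cite{BM} applies to all topoi with enough points and also preserves
cohomology; we claim neither property.) The construction adapts the
description of the Menger curve by Panagiotopoulos and Solecki
\cite{PS}, with graphs in a pretopos in place of their finite graphs.
Theorem B uses the familiar strategy of eliminating undefinable subsets
along a chain of length $\omega_1$, as in \cite{Ka}. The second part of
theorem C uses the weak Freese--Nation property studied in \cite{FKS}.
A comparable dependence on set theory occurs for the partition algebras
of Baumgartner and Weese \cite{BW}.

We do not know whether the failure of CH alone implies incompleteness
for the Cantor space, or whether ZFC proves completeness for some
subset of the plane.

\section{Theories and their sheaf models}

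We use the classical calculus $\vdash^c$ of \cite[\S1]{AB}, in the form
based on power types (cf.\ \cite{LS}). Types are generated from basic
types and the type $2$ of formulas by $Y\times Z$ and $2^Z$. A
signature may contain constants and function symbols. A theory may be
of any size, and is \emph{countable} if its signature is.

We identify a sheaf on $X$ with its \'etale space. A sheaf $Z$ is
\emph{decidable} if any two sections over an open set agree on a
relatively clopen subset of it. Writing $2=1+1$, the sections of $2^Z$
over $U$ are the clopen subsets of $Z|_U$.

A \emph{c-interpretation} $M$ over $X$ assigns sheaves to the basic
types and morphisms to the basic symbols. It interprets $2$, products
and power types as in $\sh(X)$, and it is required that every type be
decidable \cite[\S2.2]{AB}. Formulas denote morphisms into $2$. The
connectives act by their truth tables, $\forall y.\varphi$ means
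$\{y\mid\varphi\}=\{y\mid\top\}$, and $\exists$ means
$\neg\forall\neg$. Each sentence $\sigma$ thus has a clopen truth value
$\val{\sigma}\subseteq X$. We write $M\models^c\sigma$ if
$\val{\sigma}=X$, and call $M$ a \emph{c-model} of $\T$ if this holds
for all axioms of $\T$.

A functor is \emph{coherent} if it preserves finite limits, images and
finite unions. We need the following facts from
\cite[\S\S2.1, 3]{AB}.

\begin{proposition}\label{facts}
For each theory $\T$ there is a small boolean topos $\B_\T$, countable
if $\T$ is, containing a model $U$ with these properties.
\begin{enumerate}
\item[(i)] The sentences true in $U$ are the theorems of $\T$.
\item[(ii)] Every morphism between types of $U$ has a definable graph.
\item[(iii)] Let $F\colon\B_\T\to\sh(X)$ be coherent, and suppose that
the canonical maps $F(2^Z)\to2^{FZ}$ are invertible. Then $F(U)$ is a
c-model, and it interprets each formula $\varphi$ as $F(\varphi_U)$.
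\end{enumerate}
\end{proposition}

Part (iii) holds because such an $F$ preserves products, $1+1$,
complemented diagonals, evaluation and transposition, from which all
interpretations are built.

\section{Completeness in dimension one}

A geometric morphism $\phi$ is \emph{connected} if $\phi^*$ is fully
faithful. It is \emph{locally connected} if $\phi^*$ has a left adjoint
$\phi_!$ for which the canonical maps
\begin{equation}\label{frob}
 \phi_!(E\times_{\phi^*A}\phi^*B)\longrightarrow\phi_!E\times_AB
\end{equation}
are invertible, for all $B\to A$ and $E\to\phi^*A$. Passing to right
adjoints, $\phi^*$ then preserves $\Pi$-functors, hence exponentials
and first-order logic \cite[C3.3]{Jo}.

Small pretopoi carry the topology of finite epimorphic families. The
covering theorem of the appendix gives, for each such $\CC$, a
connected, locally connected morphism $\sh(X)\to\sh(\CC)$ with $X$
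compact Hausdorff and $\dim X\le1$. The space is metrizable when $\CC$
is countable.

\begin{thmA}
For every higher-order theory $\T$ there are a compact Hausdorff space
$X_\T$ with $\dim X_\T\le1$ and a c-model $M$ of $\T$ over it such that:
\begin{enumerate}
\item[(i)] $M\models^c\sigma$ if and only if $\T\vdash^c\sigma$;
\item[(ii)] for all types $Y,Z$, the graph of each continuous map
$Y_M\to Z_M$ over $X_\T$ is defined by a formula;
\item[(iii)] if $\T$ is countable, then $X_\T$ embeds in $\R^3$.
\end{enumerate}
\end{thmA}

\begin{proof}
Apply the covering theorem to $\B_\T$, obtaining
$\phi\colon\sh(X_\T)\to\sh(\B_\T)$. Both $\phi^*$ and the Yoneda
embedding $y\colon\B_\T\to\sh(\B_\T)$ are coherent, fully faithful, and
preserve exponentials. As in \cite[\S3]{AB}, proposition \ref{facts}
now shows that $M=\phi^*y(U)$ is a c-model satisfying (i) and (ii).
Part (iii) follows from the Menger--N\"obeling theorem, by which a
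compact metrizable space of dimension at most one embeds in $\R^3$
\cite{En}.
\end{proof}

Let $\mathcal L$ be the signature with countably infinitely many basic
types and countably infinitely many symbols of each kind. Up to
renaming, it contains every countable signature.

\begin{corollary}\label{onespace}
There is a c-interpretation of $\mathcal L$ over a compact subset of
$\R^3$ of dimension at most one such that, for every set $\T$ of
sentences and every sentence $\sigma$,
\[
 \T\vdash^c\sigma\qquad\text{if and only if}\qquad
 \bigcap_{\tau\in\T}\val{\tau}\subseteq\val{\sigma}.
\]
\end{corollary}

\begin{proof}
Apply theorem A to the theory in $\mathcal L$ with no axioms. By
compactness, the inclusion holds just if it holds for some finite part
$\tau_1,\dots,\tau_n$ of $\T$. By (i), this means that
$\tau_1\wedge\dots\wedge\tau_n\Rightarrow\sigma$ is provable.
\end{proof}

\begin{remark}\label{sharp}
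The bound on the dimension cannot be lowered. Let $\T$ say that its
only basic type $Z$ has two elements. This theory is complete. So (ii),
applied to maps $2\to2$, forces $X_\T$ to be connected. In dimension
zero it would be a point. But then the two constant maps $2\to Z_M$
would not be definable, since an automorphism exchanges them.
\end{remark}

\begin{remark}[$\lambda$-logic]\label{lambda}
Theorem A also holds for the intuitionistic $\lambda$-theories of
\cite[\S4]{AB}, with ordinary sheaf models. Here we count among the
rules the scheme of unique choice, which is valid in every topos. The
syntactic category of such a theory is a Heyting category, and its
generic model has properties (i) and (ii) of proposition \ref{facts}.
Unique choice makes each function type an exponential in it. Its Yoneda
embedding into sheaves for the finite epi topology is fully faithful
and preserves all this structure. The proof above therefore applies,
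with $\CC$ the pretopos completion of the syntactic category.
\end{remark}

\section{Completeness in dimension zero}

Throughout this section $\T$ is a consistent countable theory, and $X$
is a nonempty, zero-dimensional, separable metrizable space without
isolated points. Every open cover of a clopen subset of $X$ is refined
by a partition into clopen sets. Hence a sheaf with nonempty stalks
over a clopen set has a section over that set, passing through any
prescribed germ.

Regard $\B_\T$ as a many-sorted first-order language, with a sort for
each object and a function symbol for each arrow. The coherent functors
$\B_\T\to\mathbf{Sets}$ are the models of a first-order theory in this
language. These are the Henkin models; they satisfy extensionality, and
comprehension for first-order formulas with parameters.

A \emph{Henkin sheaf} is a coherent functor $F\colon\B_\T\to\sh(X)$, or
equivalently a sheaf of structures whose stalks $F_x$ are Henkin
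models. Since $\B_\T$ is boolean, every first-order formula is
represented by a complemented subobject. Thus \emph{the tuples of germs
that satisfy a given formula in their stalk form a clopen set}. We call
$F$ \emph{small} if all the spaces $FZ$ are second countable. Its
stalks are then countable.

A clopen set $D\subseteq FZ$ is \emph{internal at $x$} if, over some
neighborhood of $x$, it is the set of members of a section of
$F(2^Z)$. The canonical map $F(2^Z)\to2^{FZ}$ is injective by
extensionality. Since $X$ has a clopen basis, the map is surjective
provided that every clopen $D\subseteq FZ$ is internal at every point.
The next lemma disposes of one offending set by enlarging one stalk.

\begin{lemma}\label{kill}
Let $F$ be a small Henkin sheaf, and let $D\subseteq FZ$ be clopen and
not internal at $x$. There is a small Henkin sheaf $F'\supseteq F$,
with $FY$ dense in $F'Y$ for every $Y$, such that no clopen subset of
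$F'Z$ meets $FZ$ in exactly $D$.
\end{lemma}

\begin{proof}
Fix a representing section for each element of $F_x$, so that formulas
with parameters in $F_x$ can be evaluated near $x$. Consider the Stone
space of complete first-order types over $F_x$ in a variable $z$ of
sort $Z$. Let $P_1$ consist of those types each of whose formulas is
satisfied by elements of $D$ over points $y\ne x$ arbitrarily close to
$x$. Define $P_0$ in the same way from $FZ\setminus D$. Both sets are
closed.

We claim that they meet. Otherwise some formula $\theta(z)$ belongs to
all types in $P_1$ and to none in $P_0$. By comprehension the set
defined by $\theta$ is internal at $x$, so it differs from $D$ over
every neighborhood of $x$. The difference is open and $x$ is not
isolated. It therefore contains elements $z_n$ over points $y_n\ne x$
converging to $x$. We may suppose either that all $z_n$ lie in $D$ and
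satisfy $\neg\theta$, or that all lie outside $D$ and satisfy $\theta$.
Collect the formulas $\psi(z)$ that hold of $z_n$ for almost all $n$,
modulo a nonprincipal ultrafilter. For each of them $\exists z.\psi$
holds at points converging to $x$, and hence at $x$. So they form a
complete type over $F_x$. This type either lies in $P_1$ and contains
$\neg\theta$, or lies in $P_0$ and contains $\theta$. This
contradiction proves the claim.

Take a countable elementary extension $N$ of $F_x$, enumerated without
repetition as $m_0,m_1,\dots$, in which $m_0$ realizes a type
$p\in P_0\cap P_1$. List the formulas in variables $v_0,v_1,\dots$,
with parameters in $F_x$, that are true of $m_0,m_1,\dots$. Let
$\psi_n$ be the conjunction of those among the first $n$ whose free
variables lie in $\{v_0,\dots,v_n\}$. Then
$\exists v_1\dots v_n.\psi_n$ belongs to $p$.

Choose recursively clopen neighborhoods
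$O_0\supseteq O_1\supseteq\cdots$ forming a basis at $x$, and points
$y_n\in O_n\setminus O_{n+1}$, such that:
\begin{itemize}
\item the parameters of $\psi_n$ are defined on $O_n$, and $\psi_n$ is
satisfiable in every stalk over $O_n$;
\item over $y_n$ some tuple satisfying $\psi_n$ has its initial entry
in $D$ if $n$ is even, and outside $D$ if $n$ is odd.
\end{itemize}
The first condition can be met because $\psi_n$ is satisfiable in
$F_x$, and the second because $p\in P_0\cap P_1$. Extend the tuple over
$y_n$ to sections $t_0^n,\dots,t_n^n$ satisfying $\psi_n$ throughout
$O_n\setminus O_{n+1}$. For fixed $i$, the $t_i^n$ with $n\ge i$ glue
to a section $t_i$ over $O_i\setminus\{x\}$. By construction,
\begin{equation}\label{los}
 N\models\psi(m_0,\dots,m_k)\quad\text{implies}\quad
 \psi(t_0,\dots,t_k)\text{ at all $y\ne x$ near $x$}.
\end{equation}

Form $F'$ by replacing the stalk $F_x$ with $N$, and giving $m_i$ the
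basic neighborhoods $\{m_i\}\cup t_i(O_n\setminus\{x\})$ for $n\ge i$.
The resulting spaces are \'etale and second countable. By \eqref{los}
the function symbols act continuously. Also by \eqref{los}, if
$m_i\in F_x$ then $t_i$ agrees near $x$ with its old representative, so
$F$ is a subsheaf of $F'$. All stalks of $F'$ are Henkin models, and
$F$ is dense in $F'$ because $x$ is not isolated. Finally, the points
$t_0(y_n)$ converge to $m_0$. Thus $m_0$ lies in the closures of both
$D$ and $FZ\setminus D$.
\end{proof}

Density is the important point here. It allows all the sets that will
ever need attention to be listed in advance.

\begin{thmB}
Assume \textup{CH}. There is a c-model $M$ of $\T$ over $X$ such that,
for every sentence $\sigma$,
\[
 \T\vdash^c\sigma\qquad\text{if and only if}\qquad M\models^c\sigma.
\]
\end{thmB}

\begin{proof}
Repeatedly splitting nonempty clopen sets in two gives a continuous map
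$X\to2^\omega$ with dense image. The space $X_\T$ of theorem A is
nonempty, compact and metrizable, hence an image of $2^\omega$. So
there is a continuous $f\colon X\to X_\T$ with dense image. Put
$F_0=f^*\phi^*y$. This Henkin sheaf is small, by the last clause of the
covering theorem. Since truth values are clopen and $f$ has dense
image, $F_0$ takes $\sigma_U$ to ``true'' just if $\T\vdash^c\sigma$.

By CH, we can list as $(Z_\alpha,D_\alpha)_{\alpha<\omega_1}$ all pairs
consisting of an object $Z$ of $\B_\T$ and an open subset of $F_0Z$. We
build an increasing chain of small Henkin sheaves $F_\alpha$, in each
of which $F_0$ is dense, taking unions at limit stages. By density, at
most one clopen subset of $F_\alpha Z_\alpha$ meets $F_0Z_\alpha$ in
exactly $D_\alpha$. If there is one, and it fails to be internal at
some point, obtain $F_{\alpha+1}$ from lemma \ref{kill}. Otherwise put
$F_{\alpha+1}=F_\alpha$. The union $F$ of the chain is a Henkin sheaf
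in which $F_0$ is dense.

Let $D\subseteq FZ$ be clopen, and choose $\alpha$ with
$(Z,D\cap F_0Z)=(Z_\alpha,D_\alpha)$. The clopen set $D\cap F_\alpha Z$
extends to a clopen subset of $F_{\alpha+1}Z$, so the lemma was not
applied to it. It is therefore locally given by sections $S$ of
$F_\alpha(2^Z)$. Over the domain of such an $S$, the members of $S$ in
$FZ$ form a clopen set. This set agrees with $D$ on a dense subset, and
hence equals $D$ there. So $D$ is internal everywhere. By proposition
\ref{facts}, $M=F(U)$ is a c-model, and it gives each sentence the same
truth value as $F_0$ does.
\end{proof}

\section{Incompleteness}

Take a basic type $N$, a constant $0$ and a function symbol
$s\colon N\to N$. Let $\delta$ be the conjunction of Dedekind's axioms:
$s$ is injective, $0$ is not a successor, and every element of $2^N$
containing $0$ and closed under $s$ contains everything. By G\"odel's
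theorem there is a sentence $\gamma$, true in the natural numbers with
full power sets, such that $\delta\Rightarrow\gamma$ is unprovable.
This implication is the sentence of theorem C.

\begin{lemma}\label{standard}
If the subspace $\val{\delta}$ is locally connected in a given
c-interpretation, then $\delta\Rightarrow\gamma$ is true in it.
\end{lemma}

\begin{proof}
Restrict to the open set $\val{\delta}$. The numerals are pairwise
disjoint sections of $N$. By decidability, a section over a connected
open set that meets a numeral equals it. So the union of the numerals
is clopen, and is a section of $2^N$. By the induction axiom it is all
of $N$. Thus $N$ is the constant sheaf of natural numbers. Over a
locally connected space the constant sheaf functor preserves
exponentials. The interpretation is therefore the image of the standard
one, and satisfies $\gamma$.
\end{proof}

Now let $X$ be separable metrizable. Call $x\in X$ a \emph{clopen
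limit} if each neighborhood of $x$ contains a nonempty clopen subset of
$X$ missing $x$. A \emph{null sequence} at $x$ is a sequence of
pairwise disjoint such sets $W_n$, almost all of which lie in any given
neighborhood of $x$. At a clopen limit there is a null sequence whose
terms lie in any prescribed sequence of neighborhoods. We again fix a
representing section for each germ at $x$.

\begin{lemma}\label{accumulate}
Let $Z$ and $2^Z$ be decidable, let $(W_n)$ be a null sequence at $x$,
and let $s_n$ be a section of $Z$ over $W_n$. Some $a\in Z_x$ agrees
with $s_n$ at a point of $W_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose not, and let $D$ be the union of the sets $s_n(W_n)$ for even
$n$. Each of these is clopen in $Z$. They form a locally finite family:
over $X\setminus\{x\}$ because the $W_n$ do, and over $x$ by the
supposition. So $D$ is a global section of $2^Z$. Its germ differs from
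that of $\emptyset$ exactly on $\{x\}\cup W_0\cup W_2\cup\cdots$. This
set is not open, since it misses the odd-numbered $W_n$. That
contradicts the decidability of $2^Z$.
\end{proof}

The \emph{weak Freese--Nation property} (WFN) is the statement that one
can assign to each $u\subseteq\omega$ a countable family $\Phi(u)$ of
subsets of $\omega$ so that, whenever $u\subseteq v$, some
$c\in\Phi(u)\cap\Phi(v)$ satisfies $u\subseteq c\subseteq v$. Fuchino,
Koppelberg and Shelah proved that WFN holds after $\aleph_2$ Cohen
reals are added to a model of CH \cite[Proposition 5.5(b)]{FKS}. In
that model CH fails.

\begin{proposition}\label{finite}
Assume \textup{WFN} and the negation of \textup{CH}. If $x$ is a clopen
limit and $Z$, $2^Z$, $2^{2^Z}$ are decidable, then $Z_x$ is finite.
\end{proposition}

\begin{proof}
For $a\in Z_x$ and $S\in(2^Z)_x$, the truth value of $a\in S$ is
constant near $x$. It can therefore be read off at any points
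converging to $x$. We use this repeatedly.

\emph{Step 1. For disjoint countable sets $P,Q\subseteq Z_x$, some
$S\in(2^Z)_x$ contains all of $P$ and nothing in $Q$.}
We may write $P=\{p_0,p_1,\dots\}$ and $Q=\{q_0,q_1,\dots\}$. Take a
null sequence such that, for $i,j\le n$, the sections $p_i,q_j$ are
defined and nowhere equal on $W_n$. The set $\bigcup_{i\le n}p_i(W_n)$
is a section of $2^Z$ over $W_n$. Lemma \ref{accumulate}, applied to
these sections of $2^Z$, gives $S$.

\emph{Step 2. Coding germs by subsets of a countable set.}
Suppose $Z_x$ is infinite, and choose distinct germs $e_t$ indexed by
the finite binary strings $t$. By step 1 there are germs $S_k$ such
that, for $|t|>k$, we have $e_t\in S_k$ just if $t(k)=1$. Fix a new
null sequence such that these equivalences hold throughout $W_n$
whenever $|t|=n>k$, all the $e_t$ with $|t|=n$ being defined there.

Fix a countable basis of $X$. Let $\Pi$ be the countable set of pairs
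$(t,W)$ with $W$ a nonempty basic open subset of $W_{|t|}$. Call a
subset of $\Pi$ \emph{unbounded} if it involves arbitrarily long
strings. For $a\in Z_x$ and $c\subseteq\Pi$ put
\begin{align*}
 \tr(a)&=\{(t,W)\in\Pi\mid a\text{ is defined and equal to $e_t$ on }W\},\\
 E(c)&=\{b\in Z_x\mid\tr(b)\cap c\text{ is unbounded}\}.
\end{align*}
For $r\in2^\omega$, apply lemma \ref{accumulate} to the sections
$e_{r|n}$ over $W_n$. It yields a germ $a_r$ with $\tr(a_r)$ unbounded,
such that $a_r\in S_k$ just if $r(k)=1$. Hence $E(\Pi)$ has at least
$2^{\aleph_0}$ elements.

For $S\in(2^Z)_x$ and $m<\omega$ put
\[
 d(S,m)=\{(t,W)\in\Pi\mid |t|<m,\text{ or $e_t\in S$ throughout $W$}\}.
\]
If $a\in S$, then $\tr(a)\subseteq d(S,m)$ for some $m$. Conversely,
every element of $E(d(S,m))$ is a member of $S$.

\emph{Step 3. The contradiction.}
Let $\Phi$ witness WFN for subsets of $\Pi$. Take an increasing chain
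$(H_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of a
sufficiently large $H(\chi)$, with $H_\alpha\in H_{\alpha+1}$. Arrange
that $H_0$ contains $\Phi$, $E$, $d$, the two stalks, and the
membership relation between them. Let $H$ be the union of the chain.
Every countable element of $H$ is a subset of $H$, and every countable
subset of $H$ is included in a countable element of $H$.

Since $|H|=\aleph_1<2^{\aleph_0}$, there is $a\in E(\Pi)\setminus H$.
Consider the countably many sets
\[
 E(c),\qquad\text{where } c\in\Phi(\tr(a))\cap H
 \text{ and }\tr(a)\subseteq c.
\]
Each belongs to $H$ and contains $a$, so is infinite. They therefore
all belong to a countable family $\mathcal D\in H$ of infinite subsets
of $Z_x$. There are two disjoint countable sets that both meet every
member of $\mathcal D$. By step 1, some $S\in(2^Z)_x$ thus has both a
member and a nonmember in each set of $\mathcal D$. By elementarity we
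may take $S\in H$. Passing to the complement if necessary, we may also
suppose $a\in S$.

Choose $m$ with $\tr(a)\subseteq d(S,m)$, and then
$c\in\Phi(\tr(a))\cap\Phi(d(S,m))$ between these two sets. Since
$\Phi(d(S,m))$ is a countable element of $H$, we have $c\in H$. So
$E(c)\in\mathcal D$. But $E(c)\subseteq E(d(S,m))$ consists entirely of
members of $S$, a contradiction.
\end{proof}

\begin{thmC}
The unprovable sentence $\delta\Rightarrow\gamma$ is true in every
c-interpretation over $X$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is locally connected;
\item[(ii)] $X\subseteq\R$, \textup{WFN} holds, and \textup{CH} fails.
\end{enumerate}
\end{thmC}

\begin{proof}
Case (i) is immediate from lemma \ref{standard}. In case (ii), let
$x\in\val{\delta}$. The stalk $N_x$ is infinite, so by proposition
\ref{finite} the point $x$ is not a clopen limit. Consequently $X$ and
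$\R\setminus X$ cannot both accumulate at $x$ from the right. Otherwise
there would be $x<u<y<v$ arbitrarily close to $x$, with $y\in X$ and
$u,v\notin X$, and $X\cap(u,v)$ would be nonempty and clopen. The same
applies on the left. So some neighborhood of $x$ in $X$ is an interval,
possibly a single point. Thus $\val{\delta}$ is locally connected, and
lemma \ref{standard} applies again.
\end{proof}

\section*{Appendix: The compact cover}

It remains to prove the result used in \S\S2--3.

\begin{cover}
Let $\CC$ be a small pretopos and $\GG=\sh(\CC)$. There are a compact
Hausdorff space $X$ with $\dim X\le1$ and a connected, locally
connected geometric morphism
\[
 \phi\colon\sh(X)\to\GG.
\]
If $\CC$ is countable, then $X$ is metrizable and $\phi^*A$ is second
countable for each $A$ in $\CC$.
\end{cover}

We identify $\CC$ with a full subcategory of $\GG$, and assume
$0\not\cong1$, since otherwise $X=\emptyset$ will do. By Deligne's
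theorem $\GG$ has enough points \cite[IX.11]{MM}. Statements phrased in
terms of elements are meant to hold in the stalks at every point of
$\GG$. Equations between morphisms, and the property of being epic, can
be checked in this way.

When $\CC$ is the category of finite sets, the refinements defined next
are essentially the connected epimorphisms of \cite{PS}. Subdivisions,
fiber products and mapping cylinders are also used there.

\subsection*{Graphs}

A \emph{graph} $G$ consists of a finite coproduct
$V=\coprod_{i\in I}V_i$ of nonzero objects of $\CC$, its \emph{blocks},
and a symmetric relation $R\subseteq V\times V$ in $\CC$, written
$\sim$. Putting $R_{ij}=R\cap(V_i\times V_j)$, we require $R_{ii}=0$.
Blocks $i,j$ are \emph{adjacent} if $R_{ij}\ne0$. For $J\subseteq I$
let $V_J=\coprod_{i\in J}V_i$. A set of vertices is \emph{connected} if
it is nonempty and any two of its elements are joined by a path within
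it.

For $A$ in $\GG$, call a morphism $V_J\to A$ \emph{level} if it
identifies adjacent vertices, and let $A(J)$ be the set of these. If
$c\colon V_J\to C$ has connected fibers, then $c$ is epic and each
level map coequalizes its kernel pair. Thus
\begin{equation}\label{descent}
 \text{every level map on $V_J$ factors uniquely through $c$.}
\end{equation}

A \emph{refinement} $p\colon G'\to G$ is a morphism $V'\to V$, taking
each block into a block, such that:
\begin{itemize}
\item adjacent vertices have adjacent or equal images;
\item every edge of $G$ is the image of an edge of $G'$;
\item the fiber over every vertex is connected.
\end{itemize}
Preimages of connected sets are then connected, so refinements compose.
A refinement induces a surjection $I'\to I$. By \eqref{descent} and the
lifting of edges, it also induces bijections $A(J)\to A(p^{-1}J)$.

Here are three ways to obtain refinements. Blocks that turn out to be
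zero are always discarded.
\begin{enumerate}
\item[(a)] \emph{Subdivision.} Take $V'=V+R$, with blocks $V_i$ and
$R_{ij}$, and edges $v\sim(v,w)$ and $(v,w)\sim(w,v)$. Put
$p(v)=p(v,w)=v$. The fibers are stars.
\item[(b)] \emph{Splitting a cover.} Given a finite epimorphic family
$(W_t\to V_i)$, let $W=\coprod_tW_t+\coprod_{j\ne i}V_j$, with the
evident epimorphism $q\colon W\to V$. Take $V'=W\times\{0,1\}$, with
two blocks for each summand of $W$. Join $(w,0)$ to $(w',1)$ when
$qw,qw'$ are equal or adjacent. The fibers are complete bipartite
graphs, and each block over $i$ is a copy of some $W_t$.
\item[(c)] \emph{Pullback.} Given refinements $G'\to G\leftarrow G''$,
take $V'\times_VV''$, with blocks $V'_k\times_VV''_l$. Join two pairs
if they are adjacent in one coordinate, and adjacent or equal in the
other. The fibers of the projection to $G'$ are fibers of $G''\to G$.
An edge of $G'$ lifts by lifting its image, an edge or a vertex, to
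$G''$. So both projections are refinements.
\end{enumerate}

We fix an inverse system $(G_\lambda)_{\lambda\in\Lambda}$ of graphs
and refinements, indexed by a directed poset. Its least stage $G_0$ has
$V=1$ and $R=0$, and we require:
\begin{equation}\label{rich}
 \text{every refinement of $G_\lambda$ is isomorphic to some }
 G_\mu\to G_\lambda,\ \mu\ge\lambda.
\end{equation}
To construct it, begin with $\Lambda_0=\{0\}$. Given the system over
$\Lambda_n$, choose representatives for the refinements of each of its
stages. Let $\Lambda_{n+1}$ consist of the pairs $(\lambda,S)$, with
$\lambda\in\Lambda_n$ and $S$ a finite set of chosen refinements of
stages $\le\lambda$, ordered componentwise. Let $G_{(\lambda,S)}$ be
the fiber product over $G_\lambda$ of the pullbacks of the members of
$S$. The bonding maps are refinements by (c). Identify $\lambda$ with
$(\lambda,\emptyset)$ and put $\Lambda=\bigcup_n\Lambda_n$. This set is
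countable if $\CC$ is. We write $I_\lambda$ for the set of blocks of
$G_\lambda$, and $p$ for all bonding maps.

\subsection*{The space}

Let $\Theta=\varprojlim I_\lambda$, a Stone space projecting onto each
$I_\lambda$. Define $\xi\approx\eta$ if $\xi_\lambda$ and
$\eta_\lambda$ are equal or adjacent for all $\lambda$. This relation
is closed, reflexive and symmetric.

Suppose $\xi\approx\eta$ and $\xi_\lambda=i\ne j=\eta_\lambda$. If
$G_\mu$ is the subdivision of $G_\lambda$, then necessarily
\begin{equation}\label{mates}
 V_{\xi_\mu}=R_{ij}\qquad\text{and}\qquad V_{\eta_\mu}=R_{ji}.
\end{equation}
So $\xi$ determines $\eta_\lambda$ for all large $\lambda$. It follows
that $\approx$ is an equivalence relation with classes of size at most
two. Let
\[
 \pi\colon\Theta\to X=\Theta/{\approx}
\]
be the quotient map. The space $X$ is compact Hausdorff, and it is
metrizable if $\Lambda$ is countable.

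For $J\subseteq I_\lambda$ write $[J]=\{\xi\mid\xi_\lambda\in J\}$. The
closed sets $\pi[i]$, for $i\in I_\lambda$, cover $X$, and no point
lies in three of them. For large $\lambda$ they refine any given open
cover. By normality they can be enlarged to open sets with the same two
properties. Hence $\dim X\le1$.

For $x\in X$ put $x_\lambda=\{\xi_\lambda\mid\pi\xi=x\}$. The sets
\[
 U_J=\{x\mid x_\lambda\subseteq J\}=X\setminus\pi[I_\lambda\setminus J]
\]
are open, and $U_J\subseteq\pi[J]$. The compact sets $[x_\lambda]$
decrease to $\pi^{-1}x$, so the $U_{x_\lambda}$ form a neighborhood
basis at $x$.

\subsection*{The morphism}

For $A$ in $\GG$ put
\[
 (FA)_x=\varinjlim_\lambda A(x_\lambda).
\]
Each $f\in A(J)$ gives a section $\hat f$ over $U_J$, by restriction to
$x_\lambda$. Two such sections that agree at $x$ agree on some
$U_{x_\mu}$. Their images therefore form a basis for a topology making
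$FA$ an \'etale space, functorially in $A$. This basis is countable if
$\CC$ is countable and $A$ lies in $\CC$.

If $\pi\xi=x$, restriction gives a bijection
\begin{equation}\label{stalk}
 (FA)_x\cong\varinjlim_\lambda\Hom(V_{\xi_\lambda},A).
\end{equation}
This is trivial if $\pi^{-1}x=\{\xi\}$. Otherwise it holds already at
each of the cofinally many stages \eqref{mates}, where the edges
between the two blocks form the graph of an isomorphism.

By (b) and \eqref{rich}, for every finite cover of $V_{\xi_\lambda}$
some map $V_{\xi_\mu}\to V_{\xi_\lambda}$ factors through a member of
the cover. This is the condition for a pro-object of a site to define a
point of its topos \cite[IV.6.8]{SGA}. So the right side of
\eqref{stalk} preserves finite limits and all colimits in $A$. Hence
$F$ does too, and $F=\phi^*$ for a geometric morphism
$\phi\colon\sh(X)\to\GG$.

Using \eqref{stalk}, extend $\hat f$ from $U_J$ to the compact set
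$\pi[J]$. The extension is continuous. Indeed, let
$\pi^{-1}x=\{\xi,\eta\}$ with $\xi\in[J]$ and $\eta\notin[J]$. At a
stage \eqref{mates}, the restriction of $fp$ to $V_{\xi_\mu}$ extends
to some $f'\in A(x_\mu)$. Then $\hat f=\hat f'$ on
$\pi[J]\cap U_{x_\mu}$.

\begin{lemma}\label{sections}
For $J\subseteq I_\lambda$, the assignment $f\mapsto\hat f$ is a
bijection from $A(J)$ to the set of continuous sections of $FA$ over
$\pi[J]$.
\end{lemma}

\begin{proof}
If $f\ne f'$, then at every later stage there is a block on which
$fp\ne f'p$. These blocks form an inverse system of nonempty finite
sets. An element of its limit gives, by \eqref{stalk}, a point where
$\hat f\ne\hat f'$.

Now let $s$ be a continuous section. For $\xi\in[J]$, represent
$s(\pi\xi)$ by a morphism $a\colon V_{\xi_\mu}\to A$ with
$\mu\ge\lambda$. The sections $s$ and $\hat a$ agree near $\pi\xi$ in
$\pi[\xi_\mu]$. After increasing $\mu$, they agree on all of
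$\pi[\xi_\mu]$. By compactness of $[J]$, we obtain a single stage $\mu$
and a morphism $a\colon V_{p^{-1}J}\to A$ at that stage whose
restriction to each block $i$ induces $s$ on $\pi[i]$. It suffices to
show that $a$ is level, since it then descends to $A(J)$.

Suppose it is not. Since edges lift, at each stage $\nu\ge\mu$ there is
a pair of blocks $(k,l)$ over $J$ such that $ap$ does not coequalize
the two projections from $R_{kl}$. These pairs again form an inverse
system of nonempty finite sets. An element of its limit is a pair
$\xi\approx\eta$ in $[J]$, with image $x$, say. The germ $s(x)$ is
represented by a level map $f\in A(x_\nu)$. By \eqref{stalk}, applied
to both $\xi$ and $\eta$, for large $\nu$ this map agrees with $ap$ on
both $V_{\xi_\nu}$ and $V_{\eta_\nu}$. This contradicts the choice of
$(\xi_\nu,\eta_\nu)$.
\end{proof}

\subsection*{Connectedness and local connectedness}

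A \emph{chart} is a set $J\subseteq I_\lambda$ together with a level
map $c\colon V_J\to C$ in $\CC$ having connected fibers. A single block
with its identity map is a chart. So is a pair of blocks as in
\eqref{mates}, with the evident map onto $R_{ij}$. Hence the open sets
$U_J$ of charts form a basis of $X$.

\begin{lemma}\label{chart}
Let $(J,c)$ be a chart and $u\colon B\to C$ a morphism of $\CC$. Let
$E=U_J\times_{FC}FB\subseteq FB$ be the pullback along $\hat c$. For
every $A$ in $\GG$, each morphism $g\colon E\to FA$ is the restriction
of $Fh$ for a unique $h\colon B\to A$.
\end{lemma}

\begin{proof}
A \emph{test} is a morphism $b\colon V_i\to B$, where $i$ is a block at
a stage $\ge\lambda$, such that $\pi[i]\subseteq U_J$ and $ub=cp$. The
section $\hat b$ then takes values in $E$. By lemma \ref{sections}
there is a unique $a_b\colon V_i\to A$ with $\hat a_b=g\hat b$. On any
later block over $i$ the map $bp$ is again a test, and $a_{bp}=a_bp$.

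By \eqref{stalk} and the openness of $U_J$, every point of $E$ lies on
some $\hat b$. So $g$ is the restriction of $Fh$ just if $a_b=hb$ for
all tests $b$. Epimorphic families in a topos are effective. It
therefore suffices to show that the tests are jointly epic, and that
any two of them, $b\colon V_i\to B$ and $b'\colon V_{i'}\to B$, satisfy
\begin{equation}\label{compatible}
 b(v)=b'(v')\quad\text{implies}\quad a_b(v)=a_{b'}(v').
\end{equation}
By lifting $v$ and $v'$, we may assume that $i,i'$ belong to the same
stage $\mu$.

Let $G_\nu$ be the subdivision of $G_\mu$. Let $K\subseteq I_\nu$
consist of the blocks $V_k$ and $R_{kl}$ with both $k$ and $l$ over
$J$. It includes $V_i$ and $V_{i'}$. Every block equal or adjacent to a
member of $K$ lies over $J$, so $\pi[K]\subseteq U_J$. The graph on
$V_K$ is the subdivision of the part of $G_\mu$ over $J$. Hence
$cp\colon V_K\to C$ is level with connected fibers.

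Form a graph on
\[
 V_L=(V_K\times_CB)+V_i+V_{i'},
\]
whose set $L$ of blocks consists of the nonzero $V_k\times_CB$ for
$k\in K$, together with the last two summands. Its edges are
\[
 (w,z)\sim(w',z)\ \text{ for }w\sim w',\qquad
 v\sim(v,b(v)),\qquad v'\sim(v',b'(v')),
\]
where $v,v'$ range over the last two summands. Let
$\beta\colon V_L\to B$ be the projection on the first summand, and
$b,b'$ on the others. It is level. Each of its fibers is a fiber of
$V_K\to C$ with some further vertices attached, and so is connected.

Let $r\colon V_L\to V_K$ be the evident map. Attach this graph to
$G_\nu$ by an edge from each vertex to its image under $r$. The
resulting mapping cylinder retracts onto $G_\nu$, and the retraction is
a refinement. By \eqref{rich} we may regard the cylinder as a stage of
the system.

Now $\pi[L]\subseteq\pi[K]\subseteq U_J$, and $\beta$ restricts to a
test on each block of $L$. So $g\hat\beta$ is a continuous section over
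$\pi[L]$. By lemma \ref{sections} it is $\hat\alpha$ for a level map
$\alpha\colon V_L\to A$. By \eqref{descent}, $\alpha$ factors through
$\beta$. On the last two summands $\alpha$ is $a_b$ and $a_{b'}$, by
the uniqueness in lemma \ref{sections}. This proves \eqref{compatible}.

Finally, the same construction without the last two summands exhibits
an epimorphic family of tests, namely the restrictions of $\beta$ to
its blocks.
\end{proof}

\begin{proof}[Proof of the covering theorem]
Only connectedness and local connectedness remain to be shown. Lemma
\ref{chart} with $B=C$ gives $\Hom(U_J,\phi^*A)\cong\Hom(C,A)$ for each
chart. Every sheaf on $X$ is a colimit of basic open sets. So $\phi^*$
has a left adjoint $\phi_!$, with $\phi_!U_J=C$ and unit $\hat c$.

Both sides of \eqref{frob} preserve colimits in $E$ and in $B$. We may
therefore take $E=U_J$ for a chart. The map $U_J\to\phi^*A$ then comes
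from a map $C\to A$. Replacing $B$ by $C\times_AB$, we may assume
$A=C$. Writing $B$ as a colimit, we may further assume that it lies in
$\CC$. In that case the invertibility of \eqref{frob} is exactly lemma
\ref{chart}. Thus $\phi$ is locally connected.

The single block of $G_0$ is a chart with $U_J=X$ and $C=1$, so
$\phi_!1=1$. Taking $E=1$ and $A=1$ in \eqref{frob} shows that the
counit $\phi_!\phi^*B\to B$ is invertible. Thus $\phi$ is connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 1},
Lecture Notes in Math.\ 269, Springer, 1972.

\bibitem{Aw1} S.~Awodey, \emph{Topological representation of the
$\lambda$-calculus}, Math.\ Structures Comput.\ Sci.\ \textbf{10}
(2000), 81--96.

\bibitem{Aw2} S.~Awodey, \emph{Sheaf representations and duality in
logic}, arXiv:2001.09195.

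\bibitem{AB} S.~Awodey and C.~Butz, \emph{Topological completeness for
higher-order logic}, J.\ Symbolic Logic \textbf{65} (2000), 1168--1182.
Section numbers refer to arXiv:math/9707206.

\bibitem{BW} J.~E.~Baumgartner and M.~Weese, \emph{Partition algebras
for almost-disjoint families}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{274}
(1982), 619--630.

\bibitem{BM} C.~Butz and I.~Moerdijk, \emph{Topological representation
of sheaf cohomology of sites}, Compositio Math.\ \textbf{118} (1999),
217--233.

\bibitem{En} R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{FKS} S.~Fuchino, S.~Koppelberg and S.~Shelah, \emph{Partial
orderings with the weak Freese--Nation property}, Ann.\ Pure Appl.\
Logic \textbf{80} (1996), 35--54; arXiv:math/9508220.

\bibitem{Jo} P.~T.~Johnstone, \emph{Sketches of an elephant: a topos
theory compendium}, Oxford University Press, 2002.

\bibitem{Ka} M.~Kaufmann, \emph{A rather classless model}, Proc.\
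Amer.\ Math.\ Soc.\ \textbf{62} (1977), 330--333.

\bibitem{Kr} P.~Kremer, \emph{Quantified intuitionistic logic over
metrizable spaces}, Rev.\ Symb.\ Log.\ \textbf{12} (2019), 405--425.

\bibitem{LS} J.~Lambek and P.~J.~Scott, \emph{Introduction to higher
order categorical logic}, Cambridge University Press, 1986.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in geometry and
logic}, Springer, 1992.

\bibitem{MT} J.~C.~C.~McKinsey and A.~Tarski, \emph{The algebra of
topology}, Ann.\ of Math.\ \textbf{45} (1944), 141--191.

\bibitem{PS} A.~Panagiotopoulos and S.~Solecki, \emph{A combinatorial
model for the Menger curve}, arXiv:1803.02516.

\end{thebibliography}
\end{document}
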